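\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Boundary touching probability for non-simple CLE\\
from an inversion symmetry of radial SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\kappa\in(4,8)$, Ang, Sun, Yu and Zhuang computed the probability that the $\CLE_\kappa$ loop around a given point meets the boundary, the moments of the associated conformal radii, and the nested-path exponent. Their proof rests on Liouville quantum gravity and Liouville conformal field theory. We give a short proof by stochastic calculus. The tip of the radial SLE exploration and the two ends of the unexplored boundary arc span a triangle. Once its size is suitably randomized, the joint Laplace transform of two of its sides is symmetric under inversion, because a dual Markov chain on pairs of integers conserves parity. This symmetry gives a shift equation for the moments, which we solve by elementary complex analysis.
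\end{abstract}

\section{Introduction}

The conformal loop ensemble $\CLE_\kappa$ of \cite{She09,SW12} is a conformally invariant random family of loops in a planar domain. It is the continuum model for the interfaces of critical Fortuin--Kasteleyn percolation and of the $O(n)$ model. When $\kappa\in(4,8)$, some of its loops meet the boundary. Ang, Sun, Yu and Zhuang \cite{ASYZ24} found the probability that the loop around a given point is one of these, together with the moments of two conformal radii. From this they deduced the CLE version of the nested-path exponent of \cite{STZ22}. Their proof combines the mating of trees, the conformal welding of forested quantum triangles, and the boundary reflection coefficient of Liouville conformal field theory (LCFT).

In this paper we prove these results in full, without Liouville quantum gravity (LQG) or LCFT. We start from the standard description of CLE by radial SLE. After that, the conformal radius formulas need only It\^o's formula, the recurrences for Laguerre polynomials, a discrete maximum principle, and Liouville's theorem on entire functions.

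The results are stated in Sections~\ref{sec:touch} and~\ref{sec:NP}, and the method and related work are discussed in Sections~\ref{sec:overview} and~\ref{sec:outlook}. Section~\ref{sec:pre} collects the facts that we quote. Section~\ref{sec:inv} proves the inversion symmetry, Section~\ref{sec:moments} derives the conformal radius formulas from it, and Section~\ref{sec:nested} treats the nested-path exponent.

\subsection{Boundary touching probability and conformal radii}\label{sec:touch}

Fix $\kappa\in(4,8)$ throughout, and take a non-nested $\CLE_\kappa$ in the unit disk $\D$. Write $\cL$ for its loop around $0$, and set $T=\{\cL\cap\partial\D\ne\emptyset\}$.

\begin{theorem}[\cite{ASYZ24}]\label{thm:touch}
We have
\[
\PP[T]=1-\frac{\sin(\pi(\frac\kappa4+\frac8\kappa))}{\sin(\pi\frac{\kappa-4}{4})}.
\]
\end{theorem}

This is the case $\lambda=0$ of a formula for moments. Let $D_\cL$ be the component of $0$ in $\D\setminus\cL$, and let $\CR(D)$ denote the conformal radius of a domain $D$ seen from $0$. Put
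\[
\theta=\theta(\lambda)=\frac\pi4\sqrt{(\kappa-4)^2-8\kappa\lambda}.
\]
The expressions below are even in $\theta$, so the choice of square root does not matter. At $\theta=0$ they are defined by continuity. Schramm, Sheffield and Wilson \cite[Theorem 1]{SSW09} proved that
\begin{equation}\label{eq:SSW}
\E[\CR(D_\cL)^\lambda]=\frac{\cos(\pi\frac{\kappa-4}{\kappa})}{\cos(\frac4\kappa\theta)}
\qquad\text{for }\lambda>\lambda_0:=\frac{3\kappa}{32}+\frac2\kappa-1,
\end{equation}
and that the moment is infinite for $\lambda\le\lambda_0$.

\begin{theorem}[\cite{ASYZ24}]\label{thm:CR}
We have
\begin{align}
\E[\CR(D_\cL)^\lambda\one_T]
&=2\cos\Big(\pi\frac{\kappa-4}{\kappa}\Big)\,\frac{\sin(\frac{\kappa-4}{\kappa}\theta)}{\sin\theta}
&&\text{for }\lambda>\frac\kappa8-1,\label{eq:CR1}\\
\E[\CR(D_\cL)^\lambda\one_{T^c}]
&=\frac{\cos(\pi\frac{\kappa-4}{\kappa})}{\cos(\frac4\kappa\theta)}\cdot\frac{\sin(\frac{8-\kappa}{\kappa}\theta)}{\sin\theta}
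&&\text{for }\lambda>\lambda_0.\label{eq:CR2}
\end{align}
Each moment is infinite for all other real $\lambda$.
\end{theorem}

We use \eqref{eq:SSW} only to obtain \eqref{eq:CR2}.

\subsection{The nested-path exponent}\label{sec:NP}

On $T^c$, delete from $\D$ every loop that meets $\partial\D$, and let $\widetilde D$ be the component of $0$ in what remains. (The deleted set is closed in $\D$, since CLE is locally finite \cite{MS17}.)

\begin{theorem}[\cite{ASYZ24}]\label{thm:tilde}
For $\lambda>\frac\kappa8-1$,
\begin{equation}\label{eq:tilde}
\E[\CR(\widetilde D)^\lambda\one_{T^c}]=\frac{\sin(\frac{8-\kappa}{\kappa}\theta)}{\sin\theta}.
\end{equation}
For $\lambda\le\frac\kappa8-1$ the moment is infinite.
\end{theorem}

Now iterate this construction. Let $D^0=\D$. As long as $\cL$ misses $\partial D^k$, obtain $D^{k+1}$ from the loops inside $D^k$ in the way that $\widetilde D$ was obtained from the loops inside $\D$. The curves $\partial D^k$ are the nested open circuits. For $\eps\in(0,1)$, let $\ell_\eps$ be the first $k$ for which $\partial D^k$ meets $\eps\D$ or $\cL$, and let $\cR_\eps=\{\eps\D\not\subset D_\cL\}$.

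\begin{theorem}\label{thm:NP}
For $a>0$ there is a unique $x<1-\frac\kappa8$ such that
\begin{equation}\label{eq:root}
\frac{\sin\theta(-x)}{\sin(\frac{8-\kappa}{\kappa}\theta(-x))}=a.
\end{equation}
For this $x$, the ratio $\E[a^{\ell_\eps}\one_{\cR_\eps}]/\eps^x$ stays bounded away from $0$ and $\infty$ as $\eps\to0$.
\end{theorem}

Thus $x$ is the nested-path exponent. This was proved in \cite{ASYZ24} in the form $\E[a^{\ell_\eps}\one_{\cR_\eps}]=\eps^{x+o(1)}$.

\subsection{Overview of the proof based on an inversion symmetry}\label{sec:overview}

Run the radial $\SLE_\kappa(\kappa-6)$ exploration until the time $\sigma$ at which it has cut all of $\partial\D$ off from $0$. The moments \eqref{eq:CR1} and \eqref{eq:tilde} are the Laplace transforms of $\sigma$ on the two events that the curve closes counterclockwise or clockwise. The state of the exploration is a pair of angles, so these transforms are values of solutions of a PDE in two variables.

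We do not solve this PDE. We find two symmetries of the transforms. The first is immediate: if $\lambda$ is written as a suitable even quadratic function of a variable $s$, then the transforms are even in $s$. The second relates $s$ to $-s-4/\kappa$. Together they give a shift equation, and this determines the transforms.

The second symmetry comes from Theorem~\ref{thm:inv}, which is the new ingredient. We view the two angles as angles of a triangle and multiply its size by an independent geometric Brownian motion. Two of the side lengths then form a diffusion with polynomial coefficients. On products of Laguerre functions, its generator acts as that of a Markov chain on pairs of integers $(n_1,n_2)$. The chain conserves the parity of $n_1+n_2$, and this is the symmetry.

Several ideas are borrowed. Diffusions of two angles go back to \cite[Appendix B]{LSW02}. At time zero our generator is that of a two-site Brownian energy process \cite{GKRV09}. Its Laguerre duality with the inclusion process appears in \cite{FG19,Gro19}, and Lemma~\ref{lem:dual} adapts that computation. The second-order part of the generator is that of symbiotic branching \cite{EF04}. Determining a function from reflection and shift relations is a standard strategy in Liouville theory \cite{Tes95,KRV20}, although we use no result from that theory.

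\subsection{Outlook and related work}\label{sec:outlook}

\begin{itemize}
\item Miller and Werner \cite{MW26} propose to rederive exact formulas for CLE by solving the PDEs of the SLE exploration explicitly. Their two examples are the backbone exponent and annulus crossing probabilities at $\kappa=6$, and they expect similar derivations for other $\kappa$. Our proof has the same aim but needs no explicit solution. We know of no earlier proof of Theorem~\ref{thm:touch} for general $\kappa$ that avoids LQG.

\item Liu, Sun, Yu and Zhuang \cite{LSYZ24} extended the formulas above to boundary conformal loop ensembles (BCLE), again through LQG and LCFT. The proof of Theorem~\ref{thm:inv} uses only that the two force point weights exceed $-2$ and sum to $\kappa-6$, apart from the bound $\beta_j<1$ in one estimate. We therefore expect the method to cover BCLE, but we do not pursue this here.
\end{itemize}

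\section{Preliminaries}\label{sec:pre}

The following constants are used throughout:
\begin{equation}\label{eq:const}
\rho_1=\kappa-6,\quad \rho_2=0,\qquad
\beta_j=\frac{2(\rho_j+2)}{\kappa},\quad \alpha_j=1-\beta_j,\qquad
\alpha=\frac4\kappa,\quad \beta=2-\alpha .
\end{equation}
Thus $\alpha\in(\frac12,1)$, and $\alpha_1=\frac{8-\kappa}{\kappa}$ and $\alpha_2=\frac{\kappa-4}{\kappa}$ are positive. Also $\alpha_1+\alpha_2=\alpha$ and $\beta_1+\beta_2=\beta>1$.

\subsection{The radial exploration of CLE}

Let $\eta$ be the branch aimed at $0$ of Sheffield's exploration tree rooted at $1$. It is a radial $\SLE_\kappa(\kappa-6)$ with force point $e^{i0^-}$; see \cite{She09} and the summary in \cite[Section 2]{MSW14}. Let $D_t$ be the component of $0$ in $\D\setminus\eta[0,t]$, with time chosen so that $\CR(D_t)=e^{-t}$. Let $g_t:D_t\to\D$ be the Loewner map.

A second force point of weight zero at $e^{i0^+}$ does not change the law of $\eta$. So we regard $\eta$ as a radial $\SLE_\kappa(\rho_1;\rho_2)$ \cite{SW05,MS16}, with driving function $e^{iW}$ and force points $e^{iV_1},e^{iV_2}$. The arc of $\partial\D$ that is not yet cut off from $0$ is mapped by $g_t$ onto $\{e^{ix}:V_2<x<V_1+2\pi\}$. Set
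\[
\varphi_1=\tfrac12(W-V_1),\qquad \varphi_2=\tfrac12(V_2-W),\qquad \omega=\varphi_1+\varphi_2 .
\]
The arc disappears at the time $\sigma$ at which $\omega$ reaches $\pi$. The angles $\varphi_j$ are nonnegative, start from $0$, and vanish only on a null set of times. For $t<\sigma$ they satisfy, in integrated form,
\begin{equation}\label{eq:sde}
\begin{aligned}
d\varphi_1&=\phantom{-}\tfrac{\sqrt\kappa}{2}\,dB+\tfrac14\big((\rho_1+2)\cot\varphi_1-\rho_2\cot\varphi_2\big)\,dt,\\
d\varphi_2&=-\tfrac{\sqrt\kappa}{2}\,dB+\tfrac14\big((\rho_2+2)\cot\varphi_2-\rho_1\cot\varphi_1\big)\,dt,
\end{aligned}
\end{equation}
where $B$ is a standard Brownian motion. Adding the two equations gives
\begin{equation}\label{eq:omega}
d\omega=\frac{\cot\varphi_1+\cot\varphi_2}{2}\,dt=\frac{\sin\omega}{2\sin\varphi_1\sin\varphi_2}\,dt,
\end{equation}
so $\omega$ is strictly increasing. Since $\rho_2=0$, the angle $\varphi_1$ is by itself a continuous strong Markov process, defined for all $t\ge0$. Its hitting time $\tau$ of $\pi$ is a.s.\ finite.

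We quote three standard qualitative facts about CLE.
\begin{itemize}
\item[(a)] We have $D_\cL=D_\tau$. The loop $\cL$ passes through $\eta(\tau')$, where $\tau'$ is the last zero of $\varphi_1$ before $\tau$. See \cite[Section 4]{She09} and \cite[Section 2.2]{MSW14}.
\item[(b)] The loops that meet $\partial\D$ form the $\mathrm{BCLE}_\kappa(0)$ traced by the branches aimed at a countable dense set of boundary points. In particular, the union of these loops and the union of these branches have the same closure $\cK$. Each such branch follows $\eta$ until the time $t$ at which its target is cut off from $0$, and then stays outside $D_t$. See \cite[Section 5]{She09}, \cite[Section 7]{MSW17} and \cite{MSW20}.
\item[(c)] If $\eta$ closes a clockwise loop at time $\sigma$, that is, if $\varphi_2\to\pi$, then the loops inside $D_\sigma$ form a conditionally independent $\CLE_\kappa$ in $D_\sigma$. See \cite[Proposition 2.3]{MSW14}. This is needed only for Theorem~\ref{thm:NP}.
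\end{itemize}

\begin{lemma}\label{lem:geom}
The following hold a.s. On $T$, we have $(\varphi_1,\varphi_2)\to(\pi,0)$ as $t\uparrow\sigma$, and $D_\cL=D_\sigma$. On $T^c$, we have $(\varphi_1,\varphi_2)\to(0,\pi)$ and $\widetilde D=D_\sigma$. Given $\eta[0,\sigma]$, on $T^c$ the time $\tau-\sigma$ has the law of $\tau$.
\end{lemma}

\begin{proof}
Since $\varphi_1\le\omega$, we have $\sigma\le\tau<\infty$. Suppose that $\varphi_1(\sigma)\in(0,\pi)$. Then \eqref{eq:omega} gives $d\omega/dt\le C(\pi-\omega)$ near $\sigma$, so $\omega$ cannot reach $\pi$ at that time. Hence either $\varphi_1(\sigma)=\pi$ and $\sigma=\tau$, or $\varphi_1(\sigma)=0$ and $\sigma<\tau$.

At any time before $\sigma$, some boundary target is not yet cut off, and by time $\sigma$ all of them are. So (b) gives $\eta[0,\sigma]\subset\cK$ and $\cK\cap D_\sigma=\emptyset$. Therefore $D_\sigma$ is the component of $0$ in $\D\setminus\cK$.

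If $\sigma=\tau$, then $\tau'<\sigma$. At time $\tau'$ we have $W=V_1$, so the tip is an end of the remaining arc of $\partial\D$. By (a), $T$ occurs. If $\sigma<\tau$, then $D_\cL\subsetneq D_\sigma$, so $\cL$ meets $D_\sigma$. Then $\cL\not\subset\cK$, and $T$ fails. The last claim is the strong Markov property of $\varphi_1$.
\end{proof}

\subsection{Laguerre functions}

For $b>0$ and integers $n\ge0$, let
\[
\psi_n(x)=\psi^b_n(x)=\frac{n!}{(b)_n}\,e^{-x}L_n^{(b-1)}(2x),\qquad x\ge0 .
\]
Here $L_n^{(b-1)}$ is the Laguerre polynomial and $(b)_n=b(b+1)\cdots(b+n-1)$, so that $\psi_n(0)=1$. Write $\psi_n^+=(n+b)\psi_{n+1}$ and $\psi_n^-=n\psi_{n-1}$, with $\psi_0^-=0$. The classical recurrence, derivative formula, differential equation and generating function \cite[Chapter 18]{DLMF} take the form
\begin{equation}\label{eq:rec}
\begin{aligned}
2x\,\psi_n&=(2n+b)\psi_n-\psi_n^+-\psi_n^-,\\
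(2x\partial_x+b)\psi_n&=\psi_n^+-\psi_n^-,\\
2(x\partial_x^2+b\partial_x)\psi_n&=-(2n+b)\psi_n-\psi_n^+-\psi_n^-,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:gen}
\sum_{n\ge0}\frac{(b)_n}{n!}\,\psi_n(x)z^n=(1-z)^{-b}\exp\Big(-x\,\frac{1+z}{1-z}\Big),\qquad |z|<1 .
\end{equation}
The right side of \eqref{eq:gen} has modulus at most $(1-|z|)^{-b}$, and $(b)_n/n!\ge c(n+1)^{b-1}$. Cauchy's estimate on the circle $|z|=1-\frac1{n+2}$ therefore gives
\begin{equation}\label{eq:bound}
\sup_{x\ge0}|\psi_n(x)|\le C_b\,(n+1).
\end{equation}
Let $\mathrm{Gamma}(b)$ be the law with density $x^{b-1}e^{-x}/\Gamma(b)$. By orthogonality of the Laguerre polynomials, $\psi_n^b$ has mean zero under $\mathrm{Gamma}(b)$ for every $n\ge1$.

\section{An inversion symmetry for radial $\SLE_\kappa(\kappa-6)$}\label{sec:inv}

Take a $\mathrm{Gamma}(\beta)$ variable $G$ and a standard Brownian motion $B'$, independent of each other and of $\eta$. For $0<t<\sigma$ define
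\begin{equation}\label{eq:Z}
R=G\exp\Big(\frac{\sqrt\kappa}{2}B'_t+\frac{\kappa-4}{4}\,t\Big),\qquad
Z_1=R\,\frac{\sin\varphi_1}{\sin\omega},\qquad Z_2=R\,\frac{\sin\varphi_2}{\sin\omega}.
\end{equation}
These are the side lengths of a triangle similar to the one with vertices $e^{iV_1},e^{iW},e^{iV_2}$. We use $\omega\in(0,\pi)$ as a clock, and write $Z(\omega)$ for the value of $Z=(Z_1,Z_2)$ at the corresponding stopping time. This section proves the following result.

\begin{theorem}\label{thm:inv}
Fix $\omega\in(0,\pi)$, and let $L(p_1,p_2)=\E[e^{-p_1Z_1(\omega)-p_2Z_2(\omega)}]$. If $\re p_1>0$ and $\re p_2>0$, then
\begin{equation}\label{eq:inv}
L(p_1,p_2)=p_1^{-\beta_1}p_2^{-\beta_2}\,L(1/p_1,1/p_2),
\end{equation}
where powers take their principal values.
\end{theorem}

We compute the generator and the initial law of $Z$ in Section~\ref{sec:gen}, and the dual chain in Section~\ref{sec:dual}. The theorem is proved in Section~\ref{sec:pf-inv}.

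\subsection{The generator and the initial law}\label{sec:gen}

On the quadrant $x_1,x_2\ge0$, define
\[
\cG_\omega=x_1x_2(\partial_1^2-2\cos\omega\,\partial_1\partial_2+\partial_2^2)
+(\beta_1x_2-\beta_2x_1\cos\omega)\partial_1+(\beta_2x_1-\beta_1x_2\cos\omega)\partial_2 .
\]

\begin{lemma}\label{lem:ito}
Let $f$ be smooth on $[0,\infty)^2\setminus\{0\}$, with $f$ and $\cG_\omega f$ bounded uniformly in $\omega$. Then
\[
\frac{d}{d\omega}\E[f(Z(\omega))]=\frac{\kappa}{4\sin\omega}\,\E[\cG_\omega f(Z(\omega))],\qquad 0<\omega<\pi .
\]
\end{lemma}

\begin{proof}
Put $c_j=\cot\varphi_j$ and $S=\sin\varphi_1\sin\varphi_2$. By \eqref{eq:omega}, $d\log\sin\omega=\frac12(c_1c_2-1)\,dt$. It\^o's formula and \eqref{eq:sde} give
\[
dZ_1=\frac{\sqrt\kappa\,R}{2\sin\omega}\,(\sin\varphi_1\,dB'+\cos\varphi_1\,dB)+Z_1b_1\,dt,
\]
where the contributions of $R$, $\sin\varphi_1$ and $1/\sin\omega$ to $b_1$ add up to
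\begin{align*}
b_1&=\Big(\frac{\kappa-4}{4}+\frac\kappa8\Big)+\Big(\frac{(\rho_1+2)c_1^2-\rho_2c_1c_2}{4}-\frac\kappa8\Big)+\frac{1-c_1c_2}{2}\\
&=\frac\kappa8\big(\beta_1(1+c_1^2)+\beta_2(1-c_1c_2)\big).
\end{align*}
The second equality uses $\rho_1+\rho_2=\kappa-6$. Since $Z_1(1+c_1^2)=Z_2/S$ and $1-c_1c_2=-\cos\omega/S$, we get
\[
Z_1b_1=\frac{\kappa}{8S}\,(\beta_1Z_2-\beta_2Z_1\cos\omega).
\]
The same formulas hold for $Z_2$, with the indices exchanged and $B$ replaced by $-B$. Hence
\[
d\langle Z_1\rangle=d\langle Z_2\rangle=\frac{\kappa}{4S}Z_1Z_2\,dt,\qquad
d\langle Z_1,Z_2\rangle=-\cos\omega\,\frac{\kappa}{4S}Z_1Z_2\,dt .
\]
So the drift of $f(Z)$ is $\frac{\kappa}{8S}\cG_\omega f\,dt$, which equals $\frac{\kappa}{4\sin\omega}\cG_\omega f\,d\omega$ by \eqref{eq:omega}. The local martingale part is bounded while $\omega$ ranges over a compact subinterval of $(0,\pi)$, so we may take expectations. The right side of the claimed identity is continuous in $\omega$ by bounded convergence.
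\end{proof}

\begin{lemma}\label{lem:start}
As $\omega\downarrow0$, the pair $Z(\omega)$ converges in law to a pair of independent $\mathrm{Gamma}(\beta_1)$ and $\mathrm{Gamma}(\beta_2)$ variables.
\end{lemma}

\begin{proof}
Let $y=x_1/(x_1+x_2)$ and $k\ge1$. We have $(\partial_1-\partial_2)y=1/(x_1+x_2)$, and so
\[
\cG_0\,y^k=k(k-1+\beta_1)y^{k-1}-k(k-1+\beta)y^k .
\]
Since $x_1\partial_1y=-x_2\partial_2y=y(1-y)$, the difference $(\cG_\omega-\cG_0)y^k$ is $1-\cos\omega$ times a fixed polynomial in $y$.

Let $Y=Z_1/(Z_1+Z_2)$ and $m_k=\E[Y(\omega)^k]$. In the variable $r=\frac\kappa4\log\tan\frac\omega2$, Lemma~\ref{lem:ito} gives
\[
\frac{dm_k}{dr}=-k(k-1+\beta)m_k+k(k-1+\beta_1)m_{k-1}+o(1)\qquad\text{as }r\to-\infty .
\]
A bounded solution of $m'=-cm+h$, with $c>0$ and $h$ bounded, equals $\int_0^\infty e^{-cv}h(r-v)\,dv$. By induction on $k$, we get $m_k\to(\beta_1)_k/(\beta)_k$. Thus $Y(\omega)$ converges in law to $\mathrm{Beta}(\beta_1,\beta_2)$.

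The variable $Y(\omega)$ is determined by $\eta$, so it is independent of $G$. Also
\[
Z_1+Z_2=R\,\frac{\cos\frac{\varphi_1-\varphi_2}{2}}{\cos\frac\omega2}\longrightarrow G\qquad\text{a.s.}
\]
Splitting a $\mathrm{Gamma}(\beta)$ variable by an independent $\mathrm{Beta}(\beta_1,\beta_2)$ fraction gives the stated pair.
\end{proof}

\subsection{The dual Markov chain}\label{sec:dual}

For $n=(n_1,n_2)\in\mathbb{Z}_{\ge0}^2$, write $|n|=n_1+n_2$ and $\Psi_n(x)=\psi^{\beta_1}_{n_1}(x_1)\,\psi^{\beta_2}_{n_2}(x_2)$. Let $Q_\omega$ be the generator on $\mathbb{Z}_{\ge0}^2$ with the following jumps and rates:
\[
\begin{array}{ll@{\qquad\quad}ll}
n\to n+(1,1): & \sin^2\frac\omega2\,(n_1+\beta_1)(n_2+\beta_2), &
n\to n-(1,1): & \sin^2\frac\omega2\,n_1n_2,\\[4pt]
n\to n+(1,-1): & \cos^2\frac\omega2\,(n_1+\beta_1)\,n_2, &
n\to n-(1,-1): & \cos^2\frac\omega2\,n_1(n_2+\beta_2).
\end{array}
\]
Every jump preserves the parity of $|n|$.

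\begin{lemma}\label{lem:dual}
We have $\cG_\omega\Psi_n=(Q_\omega\Psi)_n$, where $\cG_\omega$ acts on $x$ and $Q_\omega$ acts on $n$.
\end{lemma}

\begin{proof}
With $\Delta_j=x_j\partial_j^2+\beta_j\partial_j$ and $E_j=2x_j\partial_j+\beta_j$, we have
\[
\cG_\omega=x_2\Delta_1+x_1\Delta_2-\tfrac12\cos\omega\,(E_1E_2-\beta_1\beta_2).
\]
Let $\Psi^{+-}=\psi^+_{n_1}(x_1)\psi^-_{n_2}(x_2)$, and define $\Psi^{++},\Psi^{-+},\Psi^{--}$ likewise. By \eqref{eq:rec},
\begin{align*}
(x_2\Delta_1+x_1\Delta_2)\Psi_n&=\tfrac12(\Psi^{++}+\Psi^{+-}+\Psi^{-+}+\Psi^{--})-\tfrac12(2n_1+\beta_1)(2n_2+\beta_2)\Psi_n,\\
E_1E_2\Psi_n&=\Psi^{++}-\Psi^{+-}-\Psi^{-+}+\Psi^{--}.
\end{align*}
In the first line, the terms in which only one index changes have cancelled. This gives the four rates. The coefficient of $\Psi_n$ is minus their sum, because $\cG_\omega\Psi_n$ vanishes at $x=0$ while $\Psi_m(0)=1$ for all $m$.
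\end{proof}

\subsection{Proof of Theorem~\ref{thm:inv}}\label{sec:pf-inv}

Let $u_n(\omega)=\E[\Psi_n(Z(\omega))]$. By \eqref{eq:bound} and Lemmas~\ref{lem:ito}--\ref{lem:dual},
\[
u_n'=\frac{\kappa}{4\sin\omega}(Q_\omega u)_n,\qquad |u_n|\le C(1+|n|)^2,\qquad u_n(0+)=0\ \text{ for }n\ne(0,0).
\]
The equations with $|n|$ odd form a closed system with zero initial data. We use the maximum principle to show that their solution vanishes.

Let $\Phi_n=(1+|n|)^3$. With $M=1+|n|$, we have
\[
(M+2)^3+(M-2)^3-2M^3=24M,\qquad (M+2)^3-M^3\le26M^2 .
\]
Also $n_1n_2\le M^2/4$ and $(n_1+\beta_1)(n_2+\beta_2)\le n_1n_2+M$. Hence $(Q_\omega\Phi)_n\le32\sin^2\frac\omega2\,\Phi_n$.

Fix $\delta>0$ and a sign. For odd $|n|$ put
\[
v_n(\omega)=\pm u_n(\omega)-\delta e^{h(\omega)}\Phi_n,\qquad h(\omega)=\int_0^\omega\Big(1+4\kappa\tan\frac r2\Big)dr .
\]
The bound on $Q_\omega\Phi$ gives
\begin{equation}\label{eq:max}
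v_n'<\frac{\kappa}{4\sin\omega}(Q_\omega v)_n .
\end{equation}
All but finitely many of the $v_n$ are negative on the whole of $(0,\pi)$, and the rest are negative near $0$. Suppose that some $v_n$ vanishes, and consider the first $\omega$ at which this happens. There $v_n'\ge0$ and $(Q_\omega v)_n\le0$, which contradicts \eqref{eq:max}. So every $v_n$ is negative. Letting $\delta\to0$ shows that $u_n\equiv0$ for odd $|n|$.

Now let $|z_1|,|z_2|<1$ and $p_j=\frac{1+z_j}{1-z_j}$. By \eqref{eq:gen} and \eqref{eq:bound},
\[
(1-z_1)^{-\beta_1}(1-z_2)^{-\beta_2}L(p_1,p_2)
=\sum_n\frac{(\beta_1)_{n_1}(\beta_2)_{n_2}}{n_1!\,n_2!}\,u_n(\omega)\,z_1^{n_1}z_2^{n_2}.
\]
Only even $|n|$ contribute, so both sides are invariant under $(z_1,z_2)\mapsto(-z_1,-z_2)$. This map sends $p_j$ to $1/p_j$, and \eqref{eq:inv} follows. \qed

\section{Derivation of the touching probability and the moments}\label{sec:moments}

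Define
\[
\lambda(s)=\frac\kappa8\big((1-\alpha)^2-s^2\big),\qquad
F_+(s)=\E[e^{-\lambda(s)\sigma}\one_T],\qquad F_-(s)=\E[e^{-\lambda(s)\sigma}\one_{T^c}].
\]
The functions $F_\pm$ are even, and $\theta(\lambda(s))=\pm\pi s/\alpha$.

\begin{proposition}\label{prop:F}
For $|\re s|<\alpha$, the expectations $F_\pm(s)$ converge absolutely, and
\[
F_+(s)=2\cos(\pi\alpha_2)\,\frac{\sin(\pi\alpha_2s/\alpha)}{\sin(\pi s/\alpha)},\qquad
F_-(s)=\frac{\sin(\pi\alpha_1s/\alpha)}{\sin(\pi s/\alpha)} .
\]
\end{proposition}

We first deduce the main theorems from this proposition. Its proof occupies Sections~\ref{sec:shift} and~\ref{sec:pf-F}.

\subsection{Proof of Theorems~\ref{thm:touch}--\ref{thm:tilde}}

By Lemma~\ref{lem:geom}, $\CR(D_\cL)=e^{-\sigma}$ on $T$ and $\CR(\widetilde D)=e^{-\sigma}$ on $T^c$. Every $\lambda>\frac\kappa8-1=\lambda(\alpha)$ equals $\lambda(s)$ for some $s\in[0,\alpha)\cup i\mathbb{R}$. So Proposition~\ref{prop:F} gives \eqref{eq:CR1} and \eqref{eq:tilde}. Both expressions tend to $+\infty$ as $s\uparrow\alpha$. By monotonicity in $\lambda$, both moments are infinite for $\lambda\le\frac\kappa8-1$.

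By (a) and the last claim of Lemma~\ref{lem:geom},
\[
\E[\CR(D_\cL)^\lambda\one_{T^c}]=\E[e^{-\lambda\tau}\one_{T^c}]=\E[e^{-\lambda\sigma}\one_{T^c}]\,\E[\CR(D_\cL)^\lambda].
\]
Since $\lambda_0>\frac\kappa8-1$, this and \eqref{eq:SSW} give \eqref{eq:CR2} and the divergence for $\lambda\le\lambda_0$.

Finally, take $\lambda=0$ in \eqref{eq:tilde}. Then $\theta=\pi\frac{\kappa-4}{4}$ and $\frac{8-\kappa}{\kappa}\theta=3\pi-\pi(\frac\kappa4+\frac8\kappa)$. This gives Theorem~\ref{thm:touch}. \qed

\subsection{A shift equation}\label{sec:shift}

\begin{lemma}\label{lem:shift}
The functions $F_\pm$ are holomorphic in the strip $|\re s|<\alpha$ and bounded in $|\re s|\le\alpha/2$. For $s\in(-\alpha,0)$,
\begin{equation}\label{eq:shift}
e^{i\pi s}\big(e^{i\pi\alpha_2}F_+(s)+F_+(s+\alpha)\big)=e^{-i\pi\alpha_1}F_-(s)+F_-(s+\alpha).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: The limit $\omega\uparrow\pi$.}
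By \eqref{eq:Z} and Lemma~\ref{lem:geom}, a.s.
\[
Z_1-Z_2=R\,\frac{\sin\frac{\varphi_1-\varphi_2}{2}}{\sin\frac\omega2}\longrightarrow X:=R_\sigma(\one_T-\one_{T^c}).
\]
Let $\chi(u)=\E[e^{-iuX}]$. In \eqref{eq:inv}, let $(p_1,p_2)\to(iu,-iu)$ and then $\omega\uparrow\pi$. By bounded convergence,
\begin{equation}\label{eq:chi}
\chi(u)=e^{-i\pi(\beta_1-\beta_2)/2}\,u^{-\beta}\chi(-1/u),\qquad u>0 .
\end{equation}

\textbf{Step 2: Moments.}
By \eqref{eq:chi}, $|\chi(u)|\le\min(1,|u|^{-\beta})$. As $\beta>1$, the variable $X$ has a bounded density. Hence $\E[|X|^\mu]<\infty$ for $\mu\in(-1,0)$.

Write $\mu=s+\alpha-1$, so that $\frac\kappa8\mu^2+\frac{\kappa-4}{4}\mu=-\lambda(s)$. Integrating out $G$ and $B'$ gives
\begin{equation}\label{eq:mom}
\E[|X|^\mu\one_{\pm X>0}]=\frac{\Gamma(\beta+\mu)}{\Gamma(\beta)}\,F_\pm(s).
\end{equation}
So $F_\pm(s)$ is finite for $s\in(-\alpha,0]$, and by evenness for $s\in(-\alpha,\alpha)$. Since $\re\lambda(s)\ge\lambda(\re s)$, the first assertion of the lemma follows.

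\textbf{Step 3: The Mellin transform.}
For $\mu\in(-1,0)$ we have
\begin{equation}\label{eq:mellin}
\int_0^\infty u^{-\mu-1}\chi(\pm u)\,du=\Gamma(-\mu)\,\E[(\pm iX)^\mu].
\end{equation}
Indeed, if a factor $e^{-\delta u}$ is inserted, Fubini's theorem gives $\Gamma(-\mu)\E[(\delta\pm iX)^\mu]$. The bounds of Step~2 then allow us to let $\delta\to0$ on both sides.

Let $s\in(-\alpha,0)$, $\mu=s+\alpha-1$ and $\mu'=-\beta-\mu$. Both $\mu$ and $\mu'$ lie in $(-1,0)$. The exponent $\mu'$ corresponds to $-s-\alpha$, and $F_\pm(-s-\alpha)=F_\pm(s+\alpha)$. Integrate \eqref{eq:chi} against $u^{-\mu-1}\,du$, and substitute $u\mapsto1/u$ on the right. By \eqref{eq:mellin},
\[
\Gamma(-\mu)\,\E[(iX)^\mu]=e^{-i\pi(\beta_1-\beta_2)/2}\,\Gamma(-\mu')\,\E[(-iX)^{\mu'}].
\]
When we insert \eqref{eq:mom}, both sides carry the factor $\Gamma(-\mu)\Gamma(-\mu')/\Gamma(\beta)$. Cancelling it leaves
\[
e^{i\pi\mu/2}F_+(s)+e^{-i\pi\mu/2}F_-(s)
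=e^{i\pi\mu/2}e^{i\pi\beta_2}F_+(s+\alpha)+e^{-i\pi\mu/2}e^{-i\pi\beta_1}F_-(s+\alpha).
\]
Since $\beta_j=1-\alpha_j$ and $e^{i\pi\mu}=-e^{i\pi(s+\alpha_1+\alpha_2)}$, this rearranges to \eqref{eq:shift}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:F}}\label{sec:pf-F}

Let $y_j=y_j(s)=\pi\alpha_js/\alpha$, so that $y_1+y_2=\pi s$ and $y_j(s+\alpha)=y_j(s)+\pi\alpha_j$. Define
\[
H(s)=\frac{\sin(\pi\alpha_2)\,e^{-iy_1}F_+(s)+\sin(\pi\alpha_1)\,e^{iy_2}F_-(s)}{\sin(\pi s)} .
\]

\textbf{Step 1: $H$ is antiperiodic.}
Fix $s\in(-\alpha,0)$. By \eqref{eq:shift}, the two expressions
\[
w=e^{iy_2}\big(e^{i\pi\alpha_2}F_+(s)+F_+(s+\alpha)\big)=e^{-iy_1}\big(e^{-i\pi\alpha_1}F_-(s)+F_-(s+\alpha)\big)
\]
agree. The values of $F_\pm$ here are real, so
\begin{align*}
\im(e^{iy_1}w)&=-\sin(\pi\alpha_1)F_-(s), & \im(e^{-iy_2}w)&=\sin(\pi\alpha_2)F_+(s),\\
\im(e^{i(y_1+\pi\alpha_1)}w)&=\sin(\pi\alpha_1)F_-(s+\alpha), & \im(e^{-i(y_2+\pi\alpha_2)}w)&=-\sin(\pi\alpha_2)F_+(s+\alpha).
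\end{align*}
For real $y,y'$ and any complex $w$,
\[
w\sin(y+y')=e^{iy'}\im(e^{iy}w)-e^{-iy}\im(e^{-iy'}w).
\]
Applied to the first row, this identity gives $w=-H(s)$. Applied to the second row, it gives $w=H(s+\alpha)$. Hence $H(s+\alpha)=-H(s)$.

\textbf{Step 2: Liouville's theorem.}
Let $P(s)=H(s)\sin(\pi s/\alpha)$. Since $\alpha<1$, this function is holomorphic in $|\re s|<\alpha$. By Step~1 and the identity theorem, it extends to an entire function of period $\alpha$. The functions $F_\pm$ are bounded in $|\re s|\le\alpha/2$, and $\alpha_j<\alpha$. So $H$ is bounded in that strip away from $0$, and $|P(s)|\le Ce^{\pi|\im s|/\alpha}$.

As a function of $q=e^{2\pi is/\alpha}\in\mathbb{C}\setminus\{0\}$, the function $P$ is thus holomorphic and $O(|q|^{1/2}+|q|^{-1/2})$. It is therefore constant. The constant is real, as one sees at $s=0$.

For $s\in(0,\alpha)$, multiply the identity $H(s)=P/\sin(\pi s/\alpha)$ by $e^{-iy_2}$ or by $e^{iy_1}$, and take imaginary parts. This gives
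\begin{equation}\label{eq:P}
F_+(s)=\frac{P\sin y_2}{\sin(\pi\alpha_2)\sin(\pi s/\alpha)},\qquad
F_-(s)=\frac{P\sin y_1}{\sin(\pi\alpha_1)\sin(\pi s/\alpha)} .
\end{equation}
These formulas extend to the whole strip by analyticity.

\textbf{Step 3: The constant.}
Since $\alpha_1+2\alpha_2=1$, we have $\pi s/\alpha=y_1+2y_2$ and $\sin(\pi\alpha_1)=2\sin(\pi\alpha_2)\cos(\pi\alpha_2)$. Take $s=1-\alpha=\alpha_2\in(0,\alpha)$. Then $\lambda(s)=0$ and $y_1+y_2=\pi\alpha_2$, so
\[
1=F_+(s)+F_-(s)=\frac{P}{\sin(\pi\alpha_1)}\cdot\frac{2\cos(y_1+y_2)\sin y_2+\sin y_1}{\sin(y_1+2y_2)}=\frac{P}{\sin(\pi\alpha_1)} .
\]
Substituting $P=\sin(\pi\alpha_1)$ in \eqref{eq:P} proves the proposition. \qed

\section{The nested-path exponent: proof of Theorem~\ref{thm:NP}}\label{sec:nested}

We use the classical exponential tilting of a renewal process. By Theorem~\ref{thm:tilde}, the function $x\mapsto\E[e^{x\sigma}\one_{T^c}]$ increases continuously and strictly from $0$ to $\infty$ on $(-\infty,1-\frac\kappa8)$. Equation \eqref{eq:root} says that its value is $1/a$, so there is a unique root $x$.

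For this $x$, the measure $\nu(dr)=ae^{xr}\PP[\sigma\in dr,\,T^c]$ is a probability measure on $(0,\infty)$ with finite mean. Let $U=\sum_{k\ge0}\nu^{*k}$. By the renewal theorem \cite[Chapter XI]{Fel71}, there are $M,c,C>0$ such that $U([r,r+1])\le C$ for all $r$, and $U([r,r+M])\ge c$ for all large $r$.

Let $N$ be the first $k$ for which $\cL$ meets $\partial D^k$. By (c) and Lemma~\ref{lem:geom}, there are i.i.d.\ copies $(\sigma_j,T_j)_{j\ge1}$ of $(\sigma,T)$ with the following properties. The index $N+1$ is the first $j$ for which $T_j$ occurs. With $S_k=\sigma_1+\dots+\sigma_k$, we have $\CR(D^k)=e^{-S_k}$ for $k\le N$, and $\CR(D_\cL)=e^{-S_{N+1}}$. In particular,
\begin{equation}\label{eq:U}
\sum_{k\ge0}a^k\,\PP[N\ge k,\ S_k\in dr]=e^{-xr}U(dr).
\end{equation}
Put $u=\log(1/\eps)$ and $u'=u-\log4$. By the Schwarz lemma and Koebe's theorem, a simply connected domain $D\ni0$ contains $\eps\D$ if $\CR(D)\ge e^{-u'}$, and does not contain it if $\CR(D)<e^{-u}$.

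\textbf{Upper bound.}
On $\cR_\eps$, let $k\le N$ be the last index with $\eps\D\subset D^k$. Then $S_k\le u$, $S_{k+1}>u'$, and $\ell_\eps\in\{k,k+1\}$. Choose $x'$ with $\max(x,0)<x'<1-\frac\kappa8$. By Proposition~\ref{prop:F} and Markov's inequality, $\PP[\sigma>v]\le Ce^{-x'v}$ for all real $v$. So \eqref{eq:U} gives
\begin{align*}
\E[a^{\ell_\eps}\one_{\cR_\eps}]
&\le(1+a)\int_{[0,u]}e^{-xr}\,\PP[\sigma>u'-r]\,U(dr)\\
&\le Ce^{-xu}\int_{[0,u]}e^{-(x'-x)(u-r)}\,U(dr)\le C\eps^x .
\end{align*}

\textbf{Lower bound.}
Suppose that $N=k$, that $S_k\in[u'-M,u']$, and that $\sigma_{k+1}>M+\log4$. Then $\cR_\eps$ occurs and $\ell_\eps=k$. These events are disjoint for different $k$, so for small $\eps$,
\[
\E[a^{\ell_\eps}\one_{\cR_\eps}]\ge\PP[T,\ \sigma>M+\log4]\int_{[u'-M,u']}e^{-xr}\,U(dr)\ge c\,\eps^x .
\]
The probability in front is positive, because $\E[e^{(1-\kappa/8)\sigma}\one_T]=\infty$ by Theorem~\ref{thm:CR}. \qed

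\begin{thebibliography}{GKRV09}

\bibitem[ASYZ24]{ASYZ24}
M.~Ang, X.~Sun, P.~Yu, and Z.~Zhuang.
Boundary touching probability and nested-path exponent for non-simple CLE.
arXiv:2401.15904, 2024.

\bibitem[DLMF]{DLMF}
\emph{NIST Digital Library of Mathematical Functions}, Sections 18.3, 18.8, 18.9 and 18.12.

\bibitem[EF04]{EF04}
A.~Etheridge and K.~Fleischmann.
Compact interface property for symbiotic branching.
\emph{Stochastic Process. Appl.}, 114:127--160, 2004.

\bibitem[Fel71]{Fel71}
W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, volume II.
Wiley, second edition, 1971.

\bibitem[FG17]{FG19}
C.~Franceschini and C.~Giardin\`a.
Stochastic duality and orthogonal polynomials.
arXiv:1701.09115, 2017.

\bibitem[GKRV09]{GKRV09}
C.~Giardin\`a, J.~Kurchan, F.~Redig, and K.~Vafayi.
Duality and hidden symmetries in interacting particle systems.
\emph{J. Stat. Phys.}, 135:25--55, 2009.

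\bibitem[Gro17]{Gro19}
W.~Groenevelt.
Orthogonal stochastic duality functions from Lie algebra representations.
arXiv:1709.05997, 2017.

\bibitem[KRV20]{KRV20}
A.~Kupiainen, R.~Rhodes, and V.~Vargas.
Integrability of Liouville theory: proof of the DOZZ formula.
\emph{Ann. of Math.}, 191:81--166, 2020.

\bibitem[LSW02]{LSW02}
G.~F. Lawler, O.~Schramm, and W.~Werner.
One-arm exponent for critical 2D percolation.
\emph{Electron. J. Probab.}, 7, no.~2, 2002.

\bibitem[LSYZ24]{LSYZ24}
H.~Liu, X.~Sun, P.~Yu, and Z.~Zhuang.
The bulk one-arm exponent for the $\CLE_{\kappa'}$ percolations.
arXiv:2410.12724, 2024.

\bibitem[MS16]{MS16}
J.~Miller and S.~Sheffield.
Imaginary geometry I: interacting SLEs.
\emph{Probab. Theory Related Fields}, 164:553--705, 2016.

\bibitem[MS17]{MS17}
J.~Miller and S.~Sheffield.
Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees.
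\emph{Probab. Theory Related Fields}, 169:729--869, 2017.

\bibitem[MSW14]{MSW14}
J.~Miller, N.~Sun, and D.~B. Wilson.
The Hausdorff dimension of the CLE gasket.
\emph{Ann. Probab.}, 42:1644--1665, 2014.

\bibitem[MSW17]{MSW17}
J.~Miller, S.~Sheffield, and W.~Werner.
CLE percolations.
\emph{Forum Math. Pi}, 5:e4, 2017.

\bibitem[MSW20]{MSW20}
J.~Miller, S.~Sheffield, and W.~Werner.
Non-simple SLE curves are not determined by their range.
\emph{J. Eur. Math. Soc.}, 22:669--716, 2020.

\bibitem[MW26]{MW26}
J.~Miller and W.~Werner.
On the direct SLE-martingale approach to the integrability of Conformal Loop Ensembles.
arXiv:2610.31648, 2026.

\bibitem[She09]{She09}
S.~Sheffield.
Exploration trees and conformal loop ensembles.
\emph{Duke Math. J.}, 147:79--129, 2009.

\bibitem[SSW09]{SSW09}
O.~Schramm, S.~Sheffield, and D.~B. Wilson.
Conformal radii for conformal loop ensembles.
\emph{Comm. Math. Phys.}, 288:43--53, 2009.

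\bibitem[STZ$^+$22]{STZ22}
Y.-F. Song, X.-J. Tan, X.-H. Zhang, J.~L. Jacobsen, B.~Nienhuis, and Y.~Deng.
Nested closed paths in two-dimensional percolation.
\emph{J. Phys. A}, 55:204002, 2022.

\bibitem[SW05]{SW05}
O.~Schramm and D.~B. Wilson.
SLE coordinate changes.
\emph{New York J. Math.}, 11:659--669, 2005.

\bibitem[SW12]{SW12}
S.~Sheffield and W.~Werner.
Conformal loop ensembles: the Markovian characterization and the loop-soup construction.
\emph{Ann. of Math.}, 176:1827--1917, 2012.

\bibitem[Tes95]{Tes95}
J.~Teschner.
On the Liouville three-point function.
\emph{Phys. Lett. B}, 363:65--70, 1995.

\end{thebibliography}
\end{document}
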